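# Optimal time resolution for sensing a single spin in random thermal motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** A nitrogen-vacancy (NV) center can sense the spin of a tethered molecule while the molecule diffuses. We determine, up to constant factors, how quickly any protocol can do so, allowing quantum memories, error correction, feedback and pulses on the target. For a sensor that dephases at rate $\gamma$, the optimal time is $1/J_*+\gamma/J_*^2$. The effective coupling $J_*$ is given explicitly for all diffusion rates, relaxation rates and coupling strengths. It has three contributions. Two come from the mean and from the fluctuations of the hyperfine vector. In the third, the fluctuations polarize the target and the mean reads it out. This contribution is absent for a classical telegraph field and can shorten detection by an unbounded factor. We prove the limit for all protocols, including those that monitor the detachment of the target, and reach it with one memory qubit.

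## I. Introduction

Following a chemical reaction one molecule at a time requires a sensor that reports faster than the molecule changes. NV centers are natural candidates. They have detected the spins of individual molecules on diamond, including tethered DNA in water [1]. A target in solution moves, however, and its coupling to the sensor fluctuates.

Bruderer, Fernández-Acebal, Aurich and Plenio [2] studied this problem for Hartmann-Hahn double resonance (HHDR) [3]. They found that fast diffusion replaces the coupling by its transverse average $\mathcal J$, while the fluctuations add decoherence. Their time resolutions range from seconds to minutes, and at weak coupling they grow as $\gamma^3/\mathcal J^4$.

Faster schemes exist. Correlation spectroscopy and sequential weak measurements exploit the long lifetime of the target, which may also be polarized first [4]. Readout strategies have been optimized for nuclear ensembles [5], and diffusing nuclei have been polarized with NV centers [6].

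Limits valid for *all* protocols are known for related tasks. These include estimating a parameter under Markovian noise [7], sensing classical waveforms [8], tracking a classical signal with a noisy probe [9], and discriminating the Lindbladians of an accessible system [10]. A diffusing spin is a hidden quantum memory that the sensor can manipulate, and these results do not cover it. Reference [9], for example, explicitly excludes a bath that stays entangled with the probe.

Here we obtain matching upper and lower bounds on the detection time of such a spin, in every diffusion regime. To our knowledge, the limit, the resulting scaling law and its third term are new. The argument rests on an inequality between detection and estimation that holds under arbitrary control. It is a counterpart of the classical Duncan-Kailath formula, which Tsang extended to a fixed continuous quantum measurement [11].

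Section II describes the model and states the result. Section III derives the limit, using two estimates from the Appendices. Section IV constructs protocols that reach it. Section V discusses the diffusion regimes, and Sec. VI concludes.

## II. Model and optimal effective coupling

### A. Coupling between sensor and target

Let $Z$ be the Pauli operator of the two NV levels in use, and let $\boldsymbol\sigma$ be the Pauli vector of the target. For a target at position $r$, the secular hyperfine interaction is

$$H(r)=(Z+1)B(r),\qquad B(r)=\mathbf a(r)\cdot\boldsymbol\sigma .$$

Here $\mathbf a=-\mathbf A/4$, with $\mathbf A$ the hyperfine vector of Ref. [2]. The sensor dephases at rate $\gamma$, which plays the role of $\gamma_{\rm flip}$ there. The target depolarizes at rate $\kappa$.

The *accessible system* consists of the sensor and any finite number of ancillas and classical registers. Given the position $r$, the state of this system together with the target spin obeys

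$$\partial_t\rho(r)=-i[H(r),\rho(r)]+\tfrac{\gamma}{2}\big[Z\rho(r)Z-\rho(r)\big]+\kappa(\mathsf E-1)\rho(r)+\mathcal L\rho(r).\tag{1}$$

The map $\mathsf E O=\frac14(O+\sum_k\sigma_kO\sigma_k)$ depolarizes the spin, and $\mathcal L$ generates the motion. The spin starts unpolarized and uncorrelated. Without a target, $H=0$.

### B. Stochastic description of the motion

The position $r_t$ is a stationary, reversible Markov process with distribution $\pi$. Its mixing rate $D$ is defined by a single requirement: after a time $1/D$, the distributions reached from any two starting points differ by at most $1/e$ in total variation. It follows that the spectral gap of $\mathcal L$ is at least $D$.

We split the coupling into its mean and fluctuations,

$$\mathbf a=\bar{\mathbf a}+\boldsymbol\xi,\qquad g=|\bar{\mathbf a}|,\qquad w=\sup_r|\boldsymbol\xi(r)|,\qquad \hat a=g+w .$$

The coupling $\mathcal J$ is the transverse part of $\bar{\mathbf a}$, so $\mathcal J\le g$. By reversibility, the autocorrelation $\Gamma_{\mathbf n}(t)$ of any component $\mathbf n\cdot\boldsymbol\xi$ is nonnegative, nonincreasing and at most $w^2e^{-Dt}$.

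One dimensionless number characterizes the geometry:

$$s=\max_{|\mathbf n|=1}\Gamma_{\mathbf n}(1/D)/w^2\in(0,1],$$

with $s=1$ if $w=0$. It is unchanged when the motion is sped up or the coupling is rescaled. For the diffusion on a spherical zone in Ref. [2], $D$ is a geometric constant times the rotational diffusion coefficient.

### C. Protocols and main result

A protocol interrupts Eq. (1) with finitely many controls. Each control is an arbitrary quantum instrument on the accessible system, followed by a rotation of the target that may depend on the outcome. Continuous driving and Larmor precession are limits of such controls.

The *advantage* $\Delta$ is the trace distance between the final accessible states with and without the target. It equals the largest difference between the probabilities of detection and of false alarm.

Define $u(x)=\min(1,x)$, $\lambda=\kappa+D$, $x_1=w^2/[\kappa(\gamma+\lambda)]$ and $x_2=w^2/(\kappa\lambda)$. The three couplings are

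$$J_1^2=g^2\,u\!\Big(\frac{g^2}{\kappa(\gamma+\kappa)}\Big),\qquad J_2^2=w^2\,u\!\Big(\frac{w^2}{\lambda(\gamma+\lambda)}\Big),\qquad J_3^2=g^2\,u(x_1)\,u(x_2),\tag{2}$$

and we set

$$\boxed{\,J_*^2=J_1^2+J_2^2+J_3^2,\qquad T_*=\frac1{J_*}+\frac{\gamma}{J_*^2}\,}\tag{3}$$

The symbol $\lesssim$ hides a universal constant, and $\lesssim_s$ hides one that depends only on $s$. For all $\gamma,\kappa,D>0$ and $\hat a>0$ we prove two statements.

**(i) Limit.** Every protocol of duration $T$ has $\Delta^2\lesssim T/T_*$. The same bound holds for detachment. Let the target detach at a time $t_0$, and let $\Delta$ compare this at time $t_0+T$ with a target that stays. Then $\Delta^2\lesssim T/T_*$ on average over $t_0\in[0,T_0]$, for any $T_0\ge T$.

**(ii) Attainability.** A protocol with one memory qubit achieves $\Delta\gtrsim_s1$ in a time $T\lesssim_sT_*$. Repeating it brings both error probabilities below any $p<1$ in a time $\lesssim_s(T_*+1/D)\ln(2/p)$.

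The term $1/D$ matters only for slow diffusion. The target may then start where its coupling vanishes, and high confidence has to wait for it to move.

## III. Limit on all protocols

We write $\langle O\rangle=\int\pi(dr)\operatorname{Tr}\rho(r)O(r)$ and $\rho=\int\pi(dr)\rho(r)$. For any state $\beta$ we set $\|O\|_\beta^2=\operatorname{Tr}\beta O^\dagger O$. An overline on a function of time denotes its average over the protocol.

All states may be assumed positive definite. Indeed, one can add a little depolarizing noise to the preparation and the controls, and remove it at the end by continuity.

### A. Detection requires estimation

The part of the hyperfine operator that can be inferred from the accessible system at time $t$ is measured by

$$j_t=\sup\{|\langle NB\rangle|:\ N=N^\dagger\text{ accessible},\ \langle N^2\rangle\le1\}.$$

This is the root-mean-square value of the best estimator of $B$ [12]. We claim that every protocol satisfies

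$$\Delta^2\le\frac43\int_0^T\min\{j_t^2/\gamma,\ j_t\}\,dt .\tag{4}$$

Let $\Pi$ be the projector of the optimal test. It has probability $q$ without the target and $q+\Delta$ with it. Evolve $M_T=1+\Delta\Pi$ backward in the Heisenberg picture of the protocol *without* the target. Then $1\le M_t\le2$, so $G_t=M_t^{-1}$ lies between $1/2$ and $1$. We follow $\langle G_t\rangle$ in the presence of the target.

Put $G'=ZGZ$ and $N=i[Z,G]$, so that $N^2=(G'-G)^2\le1/4$. Between controls, $\dot G=\frac\gamma2(GG'^{-1}G-G)$. Therefore

$$\frac{d}{dt}\langle G\rangle=\frac\gamma2\big\langle(G'-G)G'^{-1}(G'-G)\big\rangle+\langle NB\rangle\ \ge\ \frac\gamma2\langle N^2\rangle-j\langle N^2\rangle^{1/2}\ \ge-\frac12\min\{j^2/\gamma,\ j\}.$$

A control acts on the accessible system as a channel $\Lambda$. It cannot lower $\langle G\rangle$, because $\Lambda^\dagger(M^{-1})\ge\Lambda^\dagger(M)^{-1}$ for every unital positive map $\Lambda^\dagger$ and every $M>0$ [13].

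Initially the two hypotheses share the same accessible state, so $\langle G_0\rangle\ge1/\langle M_0\rangle=1/(1+\Delta q)$. At the end, $\langle G_T\rangle=1-\Delta(q+\Delta)/(1+\Delta)$. Hence

$$\langle G_0\rangle-\langle G_T\rangle\ge\frac{\Delta^2}{1+\Delta}\Big[1-\frac{q(1-q)}{1+\Delta q}\Big]\ge\frac38\Delta^2 ,$$

which proves Eq. (4).

For a detachment at $t_0$, the same argument applies on $[t_0,t_0+T]$. Averaging over $t_0$ bounds $\Delta^2$ by a constant times $T$ times the time average of the integrand.

Finally, $\min\{J^2/\gamma,J\}\le2/(1/J+\gamma/J^2)$ for every $J>0$. By concavity of the minimum and the Cauchy-Schwarz inequality, both parts of (i) therefore follow once we show

$$\overline{j^2}\lesssim J_*^2 .\tag{5}$$

### B. Knowledge of the spin and of the position

Let $\beta=\mathsf E\rho$ and $\alpha=(\rho+\beta)/2$. We measure knowledge of the spin by

$$h=1-F(\alpha,\beta),\qquad F(\alpha,\beta)=\operatorname{Tr}|\sqrt\alpha\sqrt\beta| .$$

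Knowledge of the position is measured by

$$\eta=\max_k\sup\{|\langle\xi_kO\rangle|:\ O=O^\dagger,\ \|O\|_\beta\le1\},$$

where $O$ may act on both the accessible system and the spin. Appendix A proves

$$j\le4g\sqrt{2h}+3\eta,\tag{6}$$

$$\overline{j^2}/\hat a^2\lesssim u\!\Big(\frac{\hat a^2}{\kappa(\gamma+\kappa)}\Big),\qquad \overline h\lesssim u\!\Big(\frac{\hat a^2}{\kappa(\gamma+\kappa)}\Big),\tag{7}$$

$$g^2\,\overline h\lesssim\frac{g^4}{\kappa(\gamma+\kappa)}+\Big(1+\frac{g^2}{\kappa^2}\Big)\overline{\eta^2}.\tag{8}$$

Appendix B proves

$$\overline{\eta^2}\lesssim w^2\min\Big\{1,\ \frac{w^2}{D^2},\ \frac{\hat a^2}{\gamma D}\Big\}.\tag{9}$$

### C. Combining the bounds

If $g\ge w$, Eq. (7) gives $\overline{j^2}\lesssim J_1^2$. If $g<w$ and $\kappa\ge D$, it gives $\overline{j^2}\lesssim J_2^2$.

In the remaining case $\hat a\le2w$ and $\lambda\le2D$, so Eq. (9) gives $\overline{\eta^2}\lesssim J_2^2$. By Eq. (6), it remains to bound $g^2\overline h$. There are three possibilities.

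- **$x_2\le1$.** Then $x_1\le1$, and $g^2J_2^2/\kappa^2\le g^2x_1x_2=J_3^2$. Equation (8) together with $h\le1$ gives $g^2\overline h\lesssim J_*^2$.
- **$x_2>1$ and $\gamma\le\lambda$.** Then $x_1>1/2$, so $g^2\overline h\le g^2\le2J_3^2$.
- **$x_2>1$ and $\gamma>\lambda$.** Equation (7) gives $g^2\overline h\lesssim g^2u(x_1)=J_3^2$.

This proves Eq. (5), and with it statement (i).

## IV. Protocols that reach the limit

### A. A tunable probe

Take any $\varepsilon\in[-1,1]$, unit vector $\mathbf n$ and axis $k$. We can give a memory qubit $Q$ the Hamiltonian

$$H_{\rm eff}=\varepsilon\,b(r_t)\,Z_Q\sigma_k,\qquad b=\mathbf n\cdot\mathbf a,\tag{10}$$

together with the dephasing rate $\varepsilon^2\gamma$. The construction combines known tools: approximate error correction [14] and dynamical decoupling [15].

In each short interval, reset the sensor to $Z=1$ and rotate it about $y$ by the angle $\arccos(\varepsilon Z_Q)$. Wait, then undo the rotation. In the rotated frame, $Z$ becomes $\varepsilon Z_QZ-\sqrt{1-\varepsilon^2}\,X$. Discarding the sensor leaves, to first order in the interval, the Hamiltonian $(\varepsilon Z_Q+1)B$ and the dephasing rate $\varepsilon^2\gamma$.

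Rapid $\pi$ pulses on the target about $\mathbf n$ average $B$ to $b\,\mathbf n\cdot\boldsymbol\sigma$. A fixed rotation turns this into $b\sigma_k$. Joint flips of $Z_Q$ and $\sigma_k$ remove the term without $Z_Q$.

All generators are bounded, so for every trajectory the propagators converge as the pulse spacing vanishes. Finite protocols thus approximate the outcome probabilities below arbitrarily well.

We represent relaxation as uniformly random Pauli kicks (including the identity) at rate $\kappa$. A kick only changes signs in Eq. (10). The trajectory and the kicks form the *history*.

Each protocol consists of $n$ blocks with outcomes $\pm1$, which are independent given the history. Let $f$ be the conditional shift that the target causes in the mean outcome of a block. Suppose that the average of $f$ over the blocks is at least $f_0$ with probability at least $p_0$. Place a threshold at $f_0/2$. By Chebyshev's inequality,

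$$n=\lceil16/(p_0f_0^2)\rceil\quad\text{blocks give}\quad\Delta\ge p_0/2 .\tag{11}$$

Let $R\ge2$ be a constant, depending only on $s$, that is fixed below. If $J_3\ge R\max(J_1,J_2)$, we use $J=J_3$. Otherwise we use $J=J_1$ if $J_1\ge24J_2$, and $J=J_2$ if not. In each case $J\gtrsim_sJ_*$, so it suffices to detect the target in a time $\lesssim_s1/J+\gamma/J^2$.

### B. Detection through the mean or the fluctuations

Define an amplitude $a_0$ and a rate $\nu>0$ as follows:

- For $J=J_1$, let $a_0=g$ and $\nu(\gamma+\nu)=\max\{\kappa(\gamma+\kappa),g^2\}$.
- For $J=J_2$, let $a_0=w$ and $\nu(\gamma+\nu)=\max\{\lambda(\gamma+\lambda),w^2\}$.

In both cases $\zeta=a_0^2/[\nu(\gamma+\nu)]\le1$ and $J^2=a_0^2\zeta$.

Call a window of length $1/\nu$ *good* if it contains no kick and the average of $b$ over it has modulus at least $sa_0/4$. A window is free of kicks with probability at least $1/e$, independently of the motion. We now show that it is good with probability at least $s/12$.

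For $J=J_2$, take the direction $\mathbf n$ that defines $s$. The window average $V$ of $\mathbf n\cdot\boldsymbol\xi$ satisfies $\mathbb EV=0$ and $|V|\le w$. Since $\nu\ge D$, it also satisfies $\mathbb EV^2\ge sw^2$. Its positive and negative parts therefore each have mean at least $sw/2$. Each of the events $\pm V\ge sw/4$ then has probability at least $s/4$. Whatever the value of $\mathbf n\cdot\bar{\mathbf a}$, one of them gives the required modulus.

For $J=J_1$, take $\mathbf n$ along $\bar{\mathbf a}$. If $J_2=w$, then $w\le g/24$. Otherwise, since $\lambda\le\nu+D$,

$$w^2=J_2\sqrt{\lambda(\gamma+\lambda)}\le\frac{g^2}{24}\,\frac{\nu+D}{\nu}.$$

In either case the variance of the window average is at most

$$w^2\min(1,2\nu/D)\le\frac{3w^2\nu}{\nu+D}\le\frac{g^2}{8}.$$

The average thus exceeds $g/2$ with probability at least $1/2$. This proves the claim.

A block is a Ramsey experiment on $Q$ lasting $m=\lceil\nu/(\gamma+J)\rceil$ windows, with $k=z$. In each window we draw $\varepsilon$ independently and uniformly from $[-\varepsilon_0,\varepsilon_0]$, where $\varepsilon_0^2=\nu/(\gamma+\nu)$. The visibility is at least $e^{-\gamma m/(\gamma+\nu)}\ge1/e$.

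The coupling conserves $\sigma_z$, whose initial value we include in the history. Let $\theta_l=2\varepsilon_0\int b\,\sigma_z\,dt$, integrated over window $l$. A good window has $|\theta_l|\ge s\sqrt\zeta/2$. We average over the amplitudes and use $|\sin\theta/\theta|\le e^{-\min(\theta^2,1)/6}$. The loss of Ramsey signal in a block with $m_{\rm g}$ good windows is then

$$f\ge\frac1e\Big(1-\prod_l\frac{\sin\theta_l}{\theta_l}\Big)\ge\frac1e\big(1-e^{-s^2\zeta m_{\rm g}/24}\big)\gtrsim_s u(m\zeta)\,\frac{m_{\rm g}}m .$$

The fraction of good windows in the whole run has mean at least $s/12$. It is therefore at least $s/24$ with probability at least $s/24$. By Eq. (11), the duration is

$$T\lesssim_s\frac m\nu+\frac1{m\nu\zeta^2}\le\frac1\nu+\frac1J+\frac{2\gamma+J}{J^2}.$$

Here we used $J^2=\zeta^2\nu(\gamma+\nu)$. The same identity gives $J^2\le\nu(\gamma+\nu)$, which implies $1/\nu\le1/J+\gamma/J^2$. This is the required bound.

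### C. Polarization by the fluctuations

Suppose now that $J_3\ge R\max(J_1,J_2)$. Then $J_1<g$, so $g^2<\kappa(\gamma+\kappa)$. Comparing $J_3^2\le g^2x_1$ with $J_1^2$ gives

$$R^2\le\frac{w^2(\gamma+\kappa)}{g^2(\gamma+\lambda)} .$$

Hence $w>g>J_2$. Comparing with $J_2^2=w^4/[\lambda(\gamma+\lambda)]$ gives

$$R^2\le\frac{g^2\lambda}{w^2\kappa}.\tag{12}$$

The product of the last two inequalities shows that both $\lambda/\kappa$ and $(\gamma+\kappa)/\kappa$ are at least $R^4$. In particular, $\gamma\ge\kappa$ and $D\ge\lambda/2$.

Each block first randomizes the spin with a random Pauli operator, then pumps it, and then probes it.

**Pump.** Like pulsed polarization schemes [16], a pump cycle uses two noncommuting couplings. Each lasts $1/(2\lambda)$ and uses the direction $\mathbf n$ that defines $s$.

First prepare $Q$ in $X_Q=1$, couple it to $\sigma_x$ with gain $\varepsilon_1$, and measure $Y_Q$. Write $\theta_i=2\varepsilon_i\int b\,dt$ for the angle in step $i$. The outcome $y=\pm1$ has the Kraus operator

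$$[\cos(\theta_1/2)+y\sin(\theta_1/2)\sigma_x]/\sqrt2 .$$

Dephasing flips the recorded outcome with probability $(1-v)/2$, where $v=e^{-\gamma\varepsilon_1^2/(2\lambda)}$.

Next set $Z_Q$ to minus the recorded outcome, and couple to $\sigma_y$ with gain $\varepsilon_2$. Summing over outcomes, the polarization $z=\operatorname{Tr}\rho\sigma_z$ at fixed history changes exactly as

$$z\mapsto z\cos\theta_1\cos\theta_2+v\sin\theta_1\sin\theta_2 .\tag{13}$$

The source term is even in $b$, so fluctuations of either sign polarize the spin in the same direction.

For a small $\delta>0$ with $\delta R^4\ge1$, we perform $n_{\rm p}=\lfloor\delta\lambda/\kappa\rfloor$ cycles with

$$\varepsilon_1^2=\frac{\lambda}{\gamma+\lambda}\,\frac{u(x_1)}{x_1},\qquad\varepsilon_2^2=\frac{u(x_2)}{x_2}.$$

Then $v\ge e^{-1/2}$. Since $|b|\le2w$, the angles obey $|\theta_i|\le\Theta_i=2\varepsilon_iw/\lambda$, and

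$$2\delta\,u(x_i)\le n_{\rm p}\Theta_i^2\le4\delta\,u(x_i).$$

For every history, $|z|\le P\equiv n_{\rm p}\Theta_1\Theta_2$. Without kicks, Eq. (13) gives $z=v\sum\theta_1\theta_2+O(\delta P)$, where the sum runs over cycles. A cycle lasts less than $1/D$, so $\mathbb E\,\theta_1\theta_2\ge s\Theta_1\Theta_2/4$. Without kicks we therefore have

$$\mathbb Ez\ge[vs/4-O(\delta)]P .$$

**Probe.** We run a Ramsey experiment of length $\delta/\kappa$ and measure $Y_Q$. Now $\mathbf n$ points along $\bar{\mathbf a}$, $k=z$ and $\varepsilon^2=\kappa/(\gamma+\kappa)$. The shift is $f=v'z\sin\theta$, with visibility $v'\ge e^{-\delta}$.

Without kicks, $\theta=\theta_0+\tilde\theta$, where

$$\theta_0=\frac{2\delta g}{\sqrt{\kappa(\gamma+\kappa)}}\le2\delta,\qquad\frac{\mathbb E\tilde\theta^2}{\theta_0^2}\le\frac{2w^2\kappa}{\delta g^2D}\le\frac4{\delta R^2}.$$

The last step uses Eq. (12). With kicks, $|\theta|\le\theta_0+|\tilde\theta|$ still holds, with the same bound on $\mathbb E\tilde\theta^2$. A kick occurs during the block with probability at most $2\delta$. For $\delta R^2\ge4$ it follows that

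$$\mathbb Ef\ge\Big[\frac s{4e}-O(\delta)-O\Big(\frac1{R\sqrt\delta}\Big)\Big]P\theta_0,\qquad\mathbb Ef^2\le4P^2\theta_0^2 .$$

We choose $\delta$ small and then $R$ large, both depending only on $s$, so that $\mathbb Ef\ge sP\theta_0/16$.

The average of $f$ over blocks obeys the same two moment bounds. The Paley-Zygmund inequality then permits $f_0=sP\theta_0/32$ and $p_0\gtrsim s^2$ in Eq. (11). A block lasts at most $2\delta/\kappa$, and $P^2\theta_0^2\ge16\delta^4J_3^2/[\kappa(\gamma+\kappa)]$. The total time is thus $\lesssim_s\gamma/J_3^2$, which proves the first part of (ii).

For the second part, repeat the whole test. Between repetitions, randomize the spin and wait for a time $\lceil\ln(2/\Delta)\rceil/D$. Given all earlier outcomes, the position is then within $\Delta/2$ of $\pi$ in total variation. Each repetition therefore retains an advantage of $\Delta/2$, and the Azuma-Hoeffding inequality gives the stated time.

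## V. Time resolution in the different diffusion regimes

In this section, $\asymp$ denotes equality up to universal factors.

### A. Dominant mean coupling

For $w\le g$ we have $J_2,J_3\le J_1$. The time $T_*$ is then of the same order for slow, moderate and fast diffusion. For $g,\kappa\le\gamma$,

$$T_*\asymp\frac{\gamma}{g^2}+\frac{\gamma^2\kappa}{g^4}.\tag{14}$$

An HHDR run lasts about $1/\gamma$ and transfers a population of order $\mathcal J^2/\gamma^2$. HHDR therefore needs a time of order $\gamma^3/\mathcal J^4$. This exceeds Eq. (14) by at least a factor of order $\min(\gamma^2/g^2,\gamma/\kappa)$.

For static spins, schemes that exploit the lifetime of the target in this way are known [4]. Statement (i) shows that no further resource can improve the scaling (14). Since $g\propto r^{-3}$, the detection time grows as $r^6$ until $g^2\approx\gamma\kappa$, and as $r^{12}$ beyond that distance.

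With a readout contrast $C$, our protocols take a factor of order $C^{-2}$ longer, as HHDR does. The reason is that each block needs only one readout, since the measurement in the pump can be replaced by a rotation of $Q$. We do not claim that this dependence on $C$ is optimal.

### B. Vanishing mean coupling

For $g=0$ the averaged Hamiltonian contains no signal, but the target remains detectable. For $\kappa\le D$ and $w\le\gamma$, Eq. (3) gives

| Diffusion regime | Condition | Order of $T_*$ |
|---|---|---|
| slow | $D\le w^2/\gamma$ | $\gamma/w^2$ |
| moderate | $w^2/\gamma\le D\le\gamma$ | $\gamma^2D/w^4$ |
| fast | $D\ge\gamma$ | $\gamma D^2/w^4$ |

### C. Cooperation of mean and fluctuations

The term $J_3$ can dominate by an unbounded factor. Take $D=\gamma\gg\kappa$, $w^2=\gamma\kappa$ and $g^4=\gamma\kappa^3$. Then $J_1\asymp J_2\asymp\kappa$, whereas $J_3\asymp g$. Detection is faster by a factor of order $\sqrt{\gamma/\kappa}$ than *any* protocol allows for the mean coupling alone or for the fluctuations alone.

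This gain requires a quantum target. Consider instead the classical field $\pm b(r_t)$, whose sign is a telegraph process with correlation time $1/\kappa$. It is described by $B=b\sigma_z$ with no pulses on the target. Appendix A shows that statement (i) then holds with $J_3$ omitted.

It is known that a quantum target can give signals with no classical counterpart [17]. Here that difference changes the order of the optimal detection time.

## VI. Conclusions

The optimal time for detecting a single diffusing spin, or its detachment, is set by Eq. (3). The limit holds with universal constants. It persists under imperfect readout and under additional classical noise independent of the target, since a protocol can simulate both.

The matching protocols assume a white noise floor, isotropic target relaxation, an ideal memory qubit and arbitrarily fast pulses. Their constants depend on $s$ and have not been optimized. It remains open to find the sharp constants, and to find the optimum when the pulses cannot outrun the motion.

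## Appendix A: Bounds on the spin polarization

We use Alberti's formula [18],

$$2F(\alpha,\beta)=\min_{G>0}\operatorname{Tr}(\alpha G+\beta G^{-1}).$$

The minimizer $G$ is the operator geometric mean of $\alpha^{-1}$ and $\beta$. It satisfies $G\alpha G=\beta$ and $F=\operatorname{Tr}\alpha G=\operatorname{Tr}\beta G^{-1}$. Consequently

$$\|G-1\|_\alpha^2=\|G^{-1}-1\|_\beta^2=2h .$$

Since $\rho\le4\beta$, we have $\beta/2\le\alpha\le5\beta/2$. Monotonicity of the geometric mean then gives $\sqrt{2/5}\le G\le\sqrt2$. The map $\mathsf E$ contracts $\|\cdot\|_\beta$, and multiplication by $\sigma_k$ on either side preserves this norm.

**Polarization.** For Hermitian $O$,

$$|\operatorname{Tr}(\alpha-\beta)O|=\big|\operatorname{Tr}\alpha[(1-G)O+GO(1-G)]\big|\le\sqrt{2h}\,(\|O\|_\alpha+\|O\|_\beta).$$

Take $O=NB_0$, with $N$ accessible and $B_0$ a traceless Hermitian spin operator. Then $\operatorname{Tr}\beta O=0$, and

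$$|\operatorname{Tr}\rho NB_0|\le4\sqrt{2h}\,\|B_0\|\,\|N\|_\rho .\tag{A1}$$

From now on $B_0=\bar{\mathbf a}\cdot\boldsymbol\sigma$. Adding the three components of $\boldsymbol\xi$ to Eq. (A1) gives Eq. (6).

**Evolution of $h$.** Controls commute with $\mathsf E$, so they act as the same channel on $\alpha$ and $\beta$ and cannot increase $h$. Between controls,

$$2\dot F=\operatorname{Tr}(\dot\alpha G+\dot\beta G^{-1}).$$

The motion leaves $\rho$ unchanged. We bound the other contributions to $2\dot F$ in terms of $d=\|[Z,G]\|_\beta+\|[Z,G^{-1}]\|_\beta$.

*Dephasing* contributes $\frac\gamma2\operatorname{Tr}\alpha(G'-G)G'^{-1}(G'-G)$, where $G'=ZGZ$. The same quantity results if $(\alpha,G)$ is replaced by $(\beta,G^{-1})$. It is therefore at least $c\gamma d^2$, for a universal $c>0$.

*Relaxation* contributes $\kappa(\operatorname{Tr}\beta G-F)\ge2\kappa h$, because $G+G^{-1}\ge2$.

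*The interaction* contributes $\langle i[H,K]\rangle$, where $K=G/2+\mathsf EW$ and $W=G/2+G^{-1}$. Note that $\|K-2\|_\beta\lesssim\sqrt h$ and $\|[Z,K]\|_\beta\lesssim d$.

The first of these bounds shows that the mean interaction $H_0=(Z+1)B_0$ contributes at most a constant times $g\sqrt h$ in modulus. For a second bound, $G\alpha G=\beta$ implies $\operatorname{Tr}\alpha[H_0,G]=-\operatorname{Tr}\beta[H_0,G^{-1}]$. Moreover, $B_0$ commutes with $\beta$ and with $\mathsf EW$. Hence

$$\operatorname{Tr}\rho[H_0,K]=\operatorname{Tr}\rho B_0[Z,\mathsf EW]-\operatorname{Tr}\beta B_0[Z,W],$$

whose modulus is $\lesssim gd$.

For the fluctuations we use

$$[(Z+1)\sigma_k,K]=(Z+1)[\sigma_k,K]+[Z,K]\sigma_k .\tag{A2}$$

The two terms have norms $\lesssim\sqrt h$ and $\lesssim d$, respectively. By the definition of $\eta$, collecting all contributions gives

$$2\dot h\le-2\kappa h-c\gamma d^2+c'g\min(\sqrt h,d)+c'\eta(\sqrt h+d),\tag{A3}$$

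with a universal $c'$.

**Time averages.** The term containing $g$ is at most $\frac12(\kappa h+c\gamma d^2)+O\big(g^2/(\gamma+\kappa)\big)$.

For $\gamma\ge\kappa$, the term containing $\eta$ is at most $\frac12(\kappa h+c\gamma d^2)+O(\eta^2/\kappa)$. For $\gamma<\kappa$ we bound it by $O(\eta)$, and later use $g^2\eta/\kappa\le g^4/\kappa^2+\eta^2$. Integrating from $h(0)=0$ gives Eq. (8) in both cases.

The same calculation applies to the state conditioned on a whole trajectory $\omega$. There $B_0$ is replaced by $B(r_t)$, whose norm is at most $\hat a$, and no fluctuation term occurs. This gives

$$\overline{h^\omega}\lesssim\frac{\hat a^2}{\kappa(\gamma+\kappa)} .$$

Joint concavity of $F$ implies $h\le\mathbb Eh^\omega\le1$. Equation (A1) and the Cauchy-Schwarz inequality imply $j^2\le32\hat a^2\,\mathbb Eh^\omega$. Together these prove Eq. (7).

**Classical field.** For the field of Sec. V C, only $k=z$ occurs and $K$ commutes with $\sigma_z$. The first term in Eq. (A2) vanishes, so $\eta\sqrt h$ is absent from Eq. (A3).

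For $\gamma\ge\kappa$, the factor $g^2/\kappa^2$ in Eq. (8) then becomes $g^2/(\gamma\kappa)$. This is at most $2$ unless $J_1=g$, in which case $g^2\overline h\le J_1^2$ anyway. For $\gamma<\kappa$ the factor does not arise. In all cases $\overline{j^2}\lesssim J_1^2+J_2^2$.

## Appendix B: Bounds on the knowledge of the position

The bound $\eta\le2w$ follows from $\rho\le4\beta$. We derive the other two entries of Eq. (9).

**Short memory.** Draw $r$ and $r'$ independently from $\pi$. By reversibility, the past of a trajectory ending at $r$ is a copy of the process started at $r$. Couple the two pasts maximally at multiples of $1/D$, and let them coincide once they meet. The meeting time $\tau$ satisfies $\mathbb E\tau^2\lesssim D^{-2}$.

The two Hamiltonians differ only during the final interval of length at most $\tau$, and by at most $4w$ in norm. Purify the noise and the controls in the same way for both trajectories $\omega$ and $\omega'$. The resulting state vectors differ by at most $4w\tau$. For Hermitian $O$ this gives

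$$|\operatorname{Tr}(\rho^\omega-\rho^{\omega'})O|\le4w\tau\,(\|O\|_{\rho^\omega}+\|O\|_{\rho^{\omega'}}).$$

Because $r$ and $r'$ are independent, $\mathbb E[\xi_k(r)\operatorname{Tr}\rho^{\omega'}O]=0$. Therefore

$$|\langle\xi_kO\rangle|\le8w^2(\mathbb E\tau^2)^{1/2}\|O\|_\rho ,$$

and $\eta\lesssim w^2/D$.

**Limited information gain.** On Hermitian operators, introduce the Hilbert norm

$$|O|^2=\sup_{M=M^\dagger}\big(2\operatorname{Tr}OM-\operatorname{Tr}\beta M^2\big).$$

It obeys $|\operatorname{Tr}OM|\le|O|\,\|M\|_\beta$. By Kadison's inequality, it does not increase when one channel is applied to both $O$ and $\beta$. Set

$$\chi=\int\pi(dr)\,|\rho(r)|^2=|\rho|^2+\chi_{\rm f},\qquad\chi_{\rm f}=\int\pi(dr)\,|\rho(r)-\rho|^2 .$$

Then $1\le|\rho|^2\le4$, $\chi(0)=1$ and $\eta^2\le w^2\chi_{\rm f}$.

The maximizer $M=M(r)$ for $\rho(r)$ satisfies $\beta M+M\beta=2\rho(r)$ and $\|M\|_\beta=|\rho(r)|$. Between controls,

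$$\dot\chi=\int\pi(dr)\big[2\operatorname{Tr}\dot\rho(r)M-\operatorname{Tr}\dot\beta M^2\big].$$

Controls and relaxation do not increase $\chi$. The motion contributes at most $-2D\chi_{\rm f}$, by the spectral gap. Dephasing contributes $-\frac\gamma2\|[Z,M]\|_\beta^2$ to the integrand. The interaction contributes

$$\operatorname{Tr}\big(\beta B(r)-\beta_B\big)\,i[Z,M^2],\qquad\beta_B=\mathsf E\!\int\pi(dr')\,B(r')\rho(r').$$

Both $\beta B(r)$ and $\beta_B$ lie between $-\hat a\beta$ and $\hat a\beta$. Their difference is thus $\beta^{1/2}U\beta^{1/2}$ with $\|U\|\le2\hat a$. Using $[Z,M^2]=M[Z,M]+[Z,M]M$, we bound the interaction term by $4\hat a\|M\|_\beta\|[Z,M]\|_\beta$. Completing the square gives

$$\dot\chi\le\frac{8\hat a^2}{\gamma}(4+\chi_{\rm f})-2D\chi_{\rm f}.$$

If $8\hat a^2\le\gamma D$, we integrate and use $\chi(T)\ge\chi(0)$ to obtain $\overline{\chi_{\rm f}}\le32\hat a^2/(\gamma D)$. Otherwise the last entry of Eq. (9) follows from $\eta\le2w$.

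## References

[1] A. O. Sushkov *et al.*, arXiv:1311.1801; F. Shi *et al.*, arXiv:2002.08425.

[2] M. Bruderer, P. Fernández-Acebal, R. Aurich and M. B. Plenio, arXiv:1508.00905.

[3] P. London *et al.*, Phys. Rev. Lett. **111**, 067601 (2013).

[4] A. Laraoui *et al.*, Nat. Commun. **4**, 1651 (2013); M. Pfender *et al.*, arXiv:1806.02181; K. S. Cujia *et al.*, arXiv:1806.08243.

[5] D. Cohen, T. Gefen, L. Ortiz and A. Retzker, arXiv:1912.09062; N. Staudenmaier *et al.*, arXiv:2305.14881.

[6] P. Fernández-Acebal *et al.*, arXiv:1708.02427; F. Shagieva *et al.*, arXiv:1803.05608. Polarization by fluctuating NV couplings was proposed by D. Abrams *et al.*, Nano Lett. **14**, 2471 (2014).

[7] R. Demkowicz-Dobrzański, J. Czajkowski and P. Sekatski, Phys. Rev. X **7**, 041009 (2017); S. Zhou, M. Zhang, J. Preskill and L. Jiang, Nat. Commun. **9**, 78 (2018).

[8] M. Tsang and R. Nair, Phys. Rev. A **86**, 042115 (2012); S. Ng *et al.*, Phys. Rev. A **93**, 042121 (2016).

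[9] E. Roda-Salichs, J. Kołodyński and J. Calsamiglia, arXiv:2612.37266.

[10] R. Salzmann, L. Lami, M. B. Plenio and S. F. Huelga, arXiv:2610.03629.

[11] T. E. Duncan, Inf. Control **13**, 62 (1968); T. Kailath, IEEE Trans. Inf. Theory **15**, 350 (1969); M. Tsang, Phys. Rev. Lett. **108**, 170502 (2012).

[12] S. D. Personick, IEEE Trans. Inf. Theory **17**, 240 (1971).

[13] M.-D. Choi, Illinois J. Math. **18**, 565 (1974).

[14] S. Zhou and L. Jiang, arXiv:1910.08472.

[15] L. Viola, E. Knill and S. Lloyd, Phys. Rev. Lett. **82**, 2417 (1999).

[16] I. Schwartz *et al.*, Sci. Adv. **4**, eaat8978 (2018).

[17] P. Wang, C. Chen and R.-B. Liu, Chin. Phys. Lett. **38**, 010301 (2021).

[18] P. M. Alberti, Lett. Math. Phys. **7**, 25 (1983).
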